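\documentclass[reqno,11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{}
\renewcommand{\thecondition}{A\arabic{condition}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact conditioned local limit theorems]{Exact conditioned local limit theorems for products of positive random matrices under a second moment}
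\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20, 60F05, 60J05. Secondary 60G50}
\keywords{Products of positive random matrices, exit time, conditioned local limit theorem, ballot theorem, target harmonic measure}

\begin{abstract}
Let $g_1,g_2,\ldots$ be independent copies of a nonnegative random matrix with zero Lyapunov exponent, and kill the walk $y+\log|g_n\cdots g_1x|$ when it becomes negative. We find the exact asymptotics of the probability that it is alive at time $n$ and lies in $[z,z+\Delta]$. A single formula, uniform in $x,y,z$ and $\Delta\ge\Delta_0$, covers the ballot regime of order $n^{-3/2}$, the Caravenna regime of order $n^{-1}$ and the bulk regime of order $n^{-1/2}$. We need only a second moment, and we do not assume the Furstenberg--Kesten condition. Under the same hypotheses we obtain a uniform upper bound of order $n^{-3/2}$ and a local limit theorem for the exit time.
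\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Fix $d\ge2$, write $|x|=\sum_i|x_i|$ for $x\in\R^d$, and let $\bS=\{x\in\R_+^d:|x|=1\}$. A nonnegative $d\times d$ matrix $g$ is \emph{allowable} if it has no zero row and no zero column. It then acts on $\bS$ by $g\cdot x=gx/|gx|$. Let $(g_n)_{n\ge1}$ be independent allowable matrices with common law $\mu$. For $x\in\bS$ and $y\in\R$, put $X_0^x=x$, $S_0^x=0$ and
\[
X_n^x=(g_n\cdots g_1)\cdot x,\qquad S_n^x=\log|g_n\cdots g_1x|,\qquad \tau_{x,y}=\inf\{k\ge1:y+S_k^x<0\}.
\]
The subject of this paper is the probability
\begin{equation}\label{local}
\PP\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big).
\end{equation}

For independent increments its behaviour is known from the work of Caravenna \cite{Car05}, Vatutin and Wachtel \cite{VW09} and Doney \cite{Don12}; see also \cite{DW26}. Grama and Xiao \cite{GX25} merged the various regimes into one heat kernel formula under a moment of order $2+\delta$. Exact asymptotics of order $n^{-3/2}$ were obtained for finite Markov chains by Grama, Lauvergnat and Le Page \cite{GLL20}, and for invertible matrices with an exponential moment by Grama, Quint and Xiao \cite{GQX1,GQX2}.

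For positive matrices, the tail of $\tau_{x,y}$ was found by Pham \cite{Pham18}, following \cite{GLP17}. Peign\'e and Pham \cite{PP23} proved a Caravenna-type theorem, together with upper and lower bounds of order $n^{-3/2}$. They assume the Furstenberg--Kesten condition \cite{FK60}, which asks that the ratio of any two entries of $g_1$ be bounded by a constant. The closest work to ours is that of Grama and Xiao \cite{GX23}. Their main theorem is a uniform Caravenna-type estimate for \eqref{local}, under a third moment, or under a moment of order $2+\delta$ and the Furstenberg--Kesten condition. For bounded $y,z,\Delta$ its remainder $O(n^{-1-\beta})$ exceeds the main term. In that range they prove an upper bound of order $n^{-3/2}$, again under the Furstenberg--Kesten condition. Both \cite{PP23} and \cite{GX23} leave the exact asymptotics open.

We obtain these asymptotics, uniformly in all the parameters, under the usual hypotheses of the local limit theorem without conditioning.

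\subsection{Notations and conditions}
Let $N(g)=\max_{x\in\bS}\max\{|gx|,|gx|^{-1}\}$. We use the following conditions.

\begin{condition}\label{A1}
For some $n\ge1$, with positive probability all entries of $g_n\cdots g_1$ are positive.
\end{condition}
\begin{condition}\label{A2}
$\int(\log N(g))^2\mu(dg)<\infty$.
\end{condition}
Under \ref{A1} and \ref{A2}, the chain $(X_n^x)$ has a unique invariant law $\nu$, and $S_n^x/n$ tends almost surely to $\lambda=\iint\log|gx|\,\mu(dg)\nu(dx)$. Moreover $(S_n^x-n\lambda)/\sqrt n$ tends in law to the centred normal law with variance $\sigma^2=\lim_n\E(S_n^x-n\lambda)^2/n$; see \cite{Hen97}.
\begin{condition}\label{A3}
$\lambda=0$.
\end{condition}
\begin{condition}\label{A4}
The measure $\mu$ is not arithmetic: there are no $t>0$, $\gamma\in\mathbb C$ with $|\gamma|=1$, and continuous $\varphi:\bS\to\mathbb C$ of modulus one on $\supp\nu$, such that $e^{it\log|gx|}\varphi(g\cdot x)=\gamma\varphi(x)$ for all $g\in\supp\mu$ and $x\in\supp\nu$.
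\end{condition}
Conditions \ref{A1}--\ref{A4} imply $\sigma>0$ (Section \ref{s-mart}).

The Hilbert metric on $\bS$ is $d_H(x,x')=\log(M(x,x')M(x',x))\in[0,\infty]$, where $M(x,x')=\inf\{t>0:x\le tx'\}$. Let $\B$ be the Banach space of functions on $\bS$ which are continuous for the Euclidean topology and satisfy
\[
\|\varphi\|_\B=\|\varphi\|_\infty+[\varphi]<\infty,\qquad [\varphi]=\sup_{0<d_H(x,x')<\infty}\frac{|\varphi(x)-\varphi(x')|}{d_H(x,x')}.
\]
This norm is equivalent to the one in \cite{GX23}. The space $\B$ contains the polynomials.

For $F$ on $\bS\times\R$, set $Q_nF(x,y)=\E[F(X_n^x,y+S_n^x);\tau_{x,y}>n]$. Define
\begin{equation}\label{defs}
V(x,y)=\lim_{n\to\infty}\E(y+S_n^x;\tau_{x,y}>n),\qquad
\Lambda_n(F)=\int_\bS\int_0^\infty y\,Q_nF(x,y)\,dy\,\nu(dx).
\end{equation}
The function $V$ is the harmonic function of \cite{GLP17,Pham18}. The limit of $\Lambda_n$ is the analogue of the target harmonic measure of \cite{GQX1}.

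\begin{proposition}\label{P-exist}
Assume \ref{A1}--\ref{A3} and $\sigma>0$. The limit $V(x,y)$ exists and is finite, and $V(x,y)/y\to1$ as $y\to\infty$, uniformly in $x$. The measures $\Lambda_n$ converge vaguely to a Radon measure $\Lambda$ on $\bS\times\R_+$. Its marginal on $\R_+$ has a nondecreasing density $\check V$, and $\check V(z)/z\to1$ as $z\to\infty$.
\end{proposition}

Let $\phi_t$ be the centred normal density with variance $\sigma^2t$, and let
\[
q_t(y,z)=\phi_t(y-z)-\phi_t(y+z),\qquad p_t(y,z)=\frac{q_t(y,z)}{yz}.
\]
The function $p_t$ extends to a smooth positive function on $\R^2$, with $p_t(0,0)=2/(\sqrt{2\pi}\sigma^3t^{3/2})$. Finally, write
\[
\br{y}_n=1+\min\{y^+,\sqrt n\}.
\]
Constants $c>0$ and $\theta\in(0,1)$ depend only on $\mu$ and may change from line to line. Subscripts indicate any further dependence.

\subsection{Main results}
Our first result gives the asymptotics of \eqref{local}.

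\begin{theorem}\label{T-main}
Assume \ref{A1}--\ref{A4} and let $\Delta_0>0$. As $n\to\infty$, uniformly in $x\in\bS$, $y\in\R$, $z\ge0$ and $\Delta\ge\Delta_0$,
\begin{equation}\label{main}
\begin{split}
&\PP\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big)\\
&\qquad=V(x,y)\int_z^{z+\Delta}\check V(u)\,p_n(y,u)\,du+o(1)\,\Delta\,\frac{\br y_n\br{z+\Delta}_n}{n^{3/2}}.
\end{split}
\end{equation}
If \ref{A4} is weakened to $\sigma>0$, then \eqref{main} holds uniformly for $\Delta\ge\Delta_n$, for any sequence $\Delta_n\to\infty$.
\end{theorem}

For fixed parameters this is the ballot theorem
\[
\lim_{n\to\infty}n^{3/2}\,\PP\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big)=\frac{2V(x,y)}{\sqrt{2\pi}\,\sigma^3}\int_z^{z+\Delta}\check V(u)\,du.
\]
More generally, choose $r_0\ge1$ such that $V(x,r)\ge r/2$ and $\check V(r)\ge r/2$ for $r\ge r_0$, and fix $R>0$. Then the ratio of \eqref{local} to the main term in \eqref{main} tends to $1$, uniformly for
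\[
x\in\bS,\qquad y,z\ge r_0,\qquad |y-z|\le R\sqrt n,\qquad \Delta_0\le\Delta\le R\sqrt n.
\]
Indeed, $q_n(y,u)=\phi_n(y-u)(1-e^{-2yu/\sigma^2n})\ge c_R\br y_n\br u_nn^{-3/2}$ in this range.

The exponent $2$ in \ref{A2} cannot be lowered. Take $g_n=e^{\xi_n}A$, where $A$ is a fixed positive matrix with unit column sums, so that $S_n^x=\xi_1+\dots+\xi_n$. Letting $y,z\to\infty$ in \eqref{main} with $y-z$ fixed gives the central limit theorem with normalization $\sqrt n$, which forces $\E\xi_1^2<\infty$. Lattice variables $\xi_n$ show that \ref{A4} cannot be dropped for bounded $\Delta$.

The next theorem adds a target function and describes the remainder.

\begin{theorem}\label{T-target}
Assume \ref{A1}--\ref{A4} and let $\Delta_0>0$. There are sequences $\ee_n\to0$ and $r_n\to0$ such that, for all large $n$ and all $x\in\bS$, $y\in\R$, $z\ge0$, $\Delta\ge\Delta_0$ and $\|\varphi\|_\B\le1$,
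\begin{align*}
&\Big|\E\big[\varphi(X_n^x);\,y+S_n^x\in[z,z+\Delta],\,\tau_{x,y}>n\big]-V(x,y)\int_{\bS\times[z,z+\Delta]}\varphi(x')p_n(y,u)\,\Lambda(dx',du)\Big|\\
&\qquad\le\ee_nV(x,y)\int_z^{z+\Delta}(1+u)\,p_n(y,u)\,du+r_n\,\Delta\,\frac{\br y_n\br{z+\Delta}_n}{n^{3/2}}.
\end{align*}
If $\int(\log N(g))^{2+\delta}\mu(dg)<\infty$ for some $\delta>0$, one can take $r_n=O(n^{-\beta})$ with $\beta>0$.
\end{theorem}

As a first application, a moment of order $2+\delta$, for any $\delta>0$, gives, uniformly in the same range,
\begin{equation}\label{GX}
\PP\big(y+S_n^x\in[z,z+\Delta],\,\tau_{x,y}>n\big)=(1+o(1))V(x,y)\int_z^{z+\Delta}u\,p_n(y,u)\,du+\Delta\frac{\br y_n}{n}O(n^{-\beta}).
\end{equation}
This is the conclusion of \cite[Theorem 1.1]{GX23} in our notation; the factor $1+V_n(x,y)$ used there is comparable to $\br y_n$. It therefore holds with neither $\delta\ge1$ nor the Furstenberg--Kesten condition. A second application concerns the exit time.

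\begin{corollary}\label{C-exit}
Assume \ref{A1}--\ref{A4}. For every $x\in\bS$ and $y\in\R$,
\[
\lim_{n\to\infty}\sqrt n\,\PP(\tau_{x,y}>n)=\frac{2V(x,y)}{\sigma\sqrt{2\pi}},\qquad
\lim_{n\to\infty}n^{3/2}\,\PP(\tau_{x,y}=n)=\frac{V(x,y)}{\sigma\sqrt{2\pi}}.
\]
\end{corollary}

Our last result frees the upper bound of \cite{GX23} from the Furstenberg--Kesten condition, the extra moment and non-arithmeticity.

\begin{theorem}\label{T-upper}
Assume \ref{A1}--\ref{A3} and $\sigma>0$. For all $n\ge1$, $x\in\bS$, $y\in\R$, $z\ge0$ and $\Delta>0$,
\[
\PP\big(y+S_n^x\in[z,z+\Delta],\ \tau_{x,y}>n\big)\le c\,(1+\Delta)\frac{\br y_n\br{z+\Delta}_n}{n^{3/2}}.
\]
\end{theorem}

We make no claim about the optimal $\beta$ or the speed of $\ee_n$, and we do not treat bounded intervals in the arithmetic case.

\subsection{Proof method}
In \cite{PP23,GX23} the reversed walk is compared with a product of transposed matrices, which is where the Furstenberg--Kesten condition is needed. We use no dual walk. Seen from its endpoint, the survival constraint is a bound on
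\[
W_n^x=\max_{0\le j\le n}(S_n^x-S_j^x),
\]
and we study $W_n^x$ in forward time. In the stationary regime $\PP(W_n\le z)$ decreases in $n$, so it can be bounded by a Green function. This is close in spirit to the use of stationarity and the expected maximum in \cite{AGP18}. To construct $\Lambda$, we show that $\sum_n|\Lambda_{n+1}(F)-\Lambda_n(F)|$ converges, by splitting the path at its minimum and using projective contraction. Both steps need just two moments.

We then cut the path into three blocks, in the manner of \cite{Don12,DW15,GX25}. The first block is handled by Lindeberg's method for the stopped walk, the second by the Fourier method \cite{HH01}, and the third by the convergence of $\Lambda_n$. The formulation through the heat kernel is borrowed from \cite{GX23,GX25}.

\section{Preliminary results}

From now on \ref{A1}--\ref{A3} are in force, and from Section \ref{s-llt} on we assume $\sigma>0$. Let $\F_n=\sigma(g_1,\ldots,g_n)$. When $x,y$ are fixed we write $X_n$, $S_n$, $W_n$, $\tau$ and $Y_n=y+S_n$. Under $\PP_\nu$, the starting point has law $\nu$ and is independent of the matrices.

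\subsection{Contraction properties}
Since $e^{-d_H(x,x')}x'\le x\le e^{d_H(x,x')}x'$, every allowable $g$ satisfies
\begin{equation}\label{lip}
\big|\log|gx|-\log|gx'|\big|\le d_H(x,x'),\qquad d_H(g\cdot x,g\cdot x')\le d_H(x,x').
\end{equation}
In particular, $x\mapsto S_n^x-S_j^x$ and $x\mapsto W_n^x$ are continuous and $1$-Lipschitz for $d_H$.

By \ref{A1} there are $n_0$ and $b_0>1$ such that, with positive probability, all entries of $g_{n_0}\cdots g_1$ lie in $[1/b_0,b_0]$. Cut the sequence $(g_n)$ into blocks of length $n_0$, and call a block \emph{good} if its product has this property. A good block maps $\bS$ onto a set of diameter at most $c_0=4\log b_0$. By Birkhoff's theorem \cite{Bir57}, it contracts $d_H$ by the factor $\tanh(c_0/4)$.

Let $T$ be the time at which the first good block ends, and let $\delta_n=\sup_{x,x'}d_H(X_n^x,X_n^{x'})$. The number of good blocks up to time $n$ is binomial, so
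\begin{equation}\label{contr}
\PP(T>n)+\E\min\{1,\delta_n\}\le c\theta^n,\qquad \E\,d_H(X_n^x,X_n^{x'})\le c\theta^nd_H(x,x').
\end{equation}
Hence the operator $P\varphi(x)=\E\varphi(X_1^x)$ satisfies
\begin{equation}\label{gap}
\|P^n\varphi-\nu(\varphi)\|_\B\le c\theta^n\|\varphi\|_\B.
\end{equation}

Put $\zeta_i=1+\log N(g_i)$, $\zeta=\zeta_1$ and $D=c_0+2\sum_{i\le T}\zeta_i$. Then $D$ is $\F_T$-measurable, $D\ge\max\{\zeta,2T,|S_T^x|\}$, and by \eqref{lip}
\begin{equation}\label{D}
\sup_{n,x,x'}|S_n^x-S_n^{x'}|\le D.
\end{equation}
The event $\{T\ge i\}$ is independent of $\zeta_i$. By Minkowski's inequality, $D\in L^q$ whenever $\zeta\in L^q$. All our errors are measured by
\[
\omega(r)=\E\big[D^2\min\{1,D/r\}\big],\qquad r>0.
\]
This function decreases to $0$, the function $r\omega(r)$ is nondecreasing, and $r\omega(r)\ge1$ for $r\ge1$. Under a moment of order $2+\delta$ with $\delta\le1$, we have $\omega(r)\le cr^{-\delta}$.

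\subsection{Martingale approximation}\label{s-mart}
We use the standard decomposition, as in \cite[Section 2.1]{GX23}. The function $x\mapsto\E S_1^x$ is in $\B$ and has $\nu$-mean zero. By \eqref{gap} it equals $\alpha-P\alpha$ for some $\alpha\in\B$. Thus
\[
Z_n=Y_n+\alpha(X_n)
\]
is a martingale, with $|Z_n-Y_n|\le c$ and $|Z_n-Z_{n-1}|\le c\zeta_n$. Doob's inequality gives
\begin{equation}\label{doob}
\E\max_{j\le n}(S_j^x)^2\le cn.
\end{equation}
The function $s(x)=\E(S_1^x+\alpha(X_1^x)-\alpha(x))^2$ is in $\B$ by \eqref{lip}, and $\nu(s)=\sigma^2$ by \eqref{gap}. Hence $s-\sigma^2=\chi-P\chi$ for some $\chi\in\B$. If $\sigma=0$, then $s=0$ on $\supp\nu$, and $\varphi=e^{i\alpha}$ contradicts \ref{A4}.

\subsection{A local limit theorem}\label{s-llt}
Call $f:\bS\times\R\to\mathbb C$ \emph{$K$-admissible} if each $f(x,\cdot)$ is continuous and integrable, its Fourier transform $\hat f_t(x)=\int e^{-itw}f(x,w)dw$ vanishes for $|t|>K$, and $\|f\|_*=\sup_t\|\hat f_t\|_\B<\infty$. We write
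\[
R_nf(x,y)=\E f(X_n^x,y+S_n^x),\qquad (f,h)=\int_{\bS\times\R}f(x,w)h(w)\,\nu(dx)\,dw.
\]

\begin{lemma}\label{L-llt}
There is $t_0>0$ such that, for $K=t_0$, all $K$-admissible $f$ and all $n\ge1$, $x$, $y$,
\[
\big|R_nf(x,y)-(f,\phi_n(\cdot-y))\big|\le c_K\,\frac{\omega(\sqrt n)}{\sqrt n}\,\|f\|_*.
\]
Under \ref{A4} this holds for every $K>0$.
\end{lemma}

\begin{proof}
Let $P_t\varphi(x)=\E[e^{itS_1^x}\varphi(X_1^x)]$ and $\Pi\varphi=\nu(\varphi)$. By Fourier inversion it suffices to prove
\begin{equation}\label{fourier}
\int_{-K}^K\big\|P_t^n-e^{-n\sigma^2t^2/2}\Pi\big\|\,dt\le c_K\,\omega(\sqrt n)/\sqrt n,
\end{equation}
where the norm is the operator norm on $\B$.

For $v\in C^1(\R)$, \eqref{lip} shows that $\varphi\mapsto\E[v(S_1^{\,\cdot})\varphi(X_1^{\,\cdot})]$ has norm at most $\E\sup_{|r|\le\zeta}(|v(r)|+|v'(r)|)$. So $t\mapsto P_t$ is continuous. Taking $v(r)=e^{itr}-1-itr+t^2r^2/2$ gives
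\[
P_t=P+tA_1+t^2A_2+O\big(t^2\omega(1/|t|)\big),\qquad |t|\le1,
\]
with bounded operators $A_1,A_2$. By \eqref{gap}, the leading eigenvalue and its projection are analytic functions of the operator near $P$. Therefore, for small $t$,
\[
P_t^n=\lambda_t^n\Pi_t+O(\theta^n),\qquad \Pi_t=\Pi+O(|t|),\qquad \lambda_t=1+a_1t+a_2t^2+O\big(t^2\omega(1/|t|)\big).
\]
The central limit theorem forces $a_1=0$ and $a_2=-\sigma^2/2$. Hence, for $|t|\le t_0$ with $t_0$ small,
\[
|\lambda_t^n-e^{-n\sigma^2t^2/2}|\le cnt^2\omega(1/|t|)e^{-n\sigma^2t^2/4}.
\]
Since $\omega(1/|t|)\le(1+|t|\sqrt n)\omega(\sqrt n)$, we get \eqref{fourier} for $K=t_0$.

Now assume \ref{A4}. By \eqref{lip} and \eqref{contr},
\begin{equation}\label{DF}
\|P_t^n\varphi\|_\B\le(1+|t|)\|\varphi\|_\infty+c\theta^n[\varphi].
\end{equation}
Suppose that $P_t$ has spectral radius $1$ for some $t\ne0$. A spectral value $\gamma$ of modulus $1$ lies on the boundary of the spectrum, so there are $\varphi_j$ with $\|\varphi_j\|_\B=1$ and $(P_t-\gamma)\varphi_j\to0$ in $\B$. By \eqref{DF}, $\liminf\|\varphi_j\|_\infty>0$. Passing to a subsequence, we may assume that $\varphi_j$ converges locally uniformly in the interior of $\bS$. For $n\ge T$, the set $\{X_n^x:x\in\bS\}$ is a compact subset of the interior. So, for every $n$,
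\[
\limsup_{j,j'\to\infty}\|\varphi_j-\varphi_{j'}\|_\infty=\limsup_{j,j'\to\infty}\|P_t^n(\varphi_j-\varphi_{j'})\|_\infty\le2\PP(T>n).
\]
Thus $\varphi_j$ converges uniformly to some $\varphi\in\B\setminus\{0\}$ with $P_t\varphi=\gamma\varphi$. From $|\varphi|\le P^n|\varphi|\to\nu(|\varphi|)$ we get $|\varphi|=\|\varphi\|_\infty$ on $\supp\nu$. The equality case of the triangle inequality in $P_t\varphi=\gamma\varphi$ then contradicts \ref{A4}.

So $P_t$ has spectral radius less than $1$ for $t\ne0$. By continuity and compactness, $\|P_t^n\|$ decays exponentially, uniformly for $t_0\le|t|\le K$. This proves \eqref{fourier}.
\end{proof}

Fix a positive, even probability density $\kappa$ in the Schwartz class with $\supp\hat\kappa\subset[-1,1]$. Let $b\in\B$ be real with $[b]\le1$. The function $f(x,w)=\kappa(t_0(w+b(x)))$ is $t_0$-admissible with $\|f\|_*\le c$. Hence, uniformly in $b$, $x$ and $z\in\R$,
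\begin{equation}\label{conc}
\PP\big(S_n^x+b(X_n^x)\in[z,z+1]\big)\le c/\sqrt n.
\end{equation}

\subsection{The Green function and the harmonic function}

\begin{lemma}\label{L-exit}
Let $x\in\bS$, $y,z\ge0$, $m\ge0$, $n\ge1$ and $r\ge1$. Then
\begin{gather}
\sum_{j\ge m}\PP(Y_j\in[z,z+1],\tau>j)\le c\,\frac{(1+y)(1+z)}{\max\{1+y,\,1+z,\,\sqrt m\}},\label{green}\\
\E(|Y_\tau|;|Y_\tau|>r,\tau\le n)\le c\br y_n\omega(r),\label{over}\\
\E(\tau\wedge n)\le c\br y_n\sqrt n,\qquad \PP(\tau>n)\le c\br y_n/\sqrt n,\label{tail}\\
V(x,y)=Z_0-\E Z_\tau,\qquad \E|Z_\tau|+|V(x,y)-y|\le c(1+y)\omega(1+y).\label{V}
\end{gather}
For $y<0$, we have $V(x,y)=\E[V(X_1,Y_1);Y_1\ge0]\le c$, and the second bound in \eqref{tail} still holds.
\end{lemma}

\begin{proof}
Put $G_n(z)=\sum_{i<n}\PP(Y_i\in[z,z+1],\tau>i)$ and $O_n=\E(|Y_\tau|;\tau\le n)<\infty$. Let $(A_i)$ be the compensator of the submartingale $(z-Z_i)^+$. Its increments lie in $[0,c]$.

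By \eqref{conc}, $\E(Z_j-Z_0)^-=\frac12\E|Z_j-Z_0|\to\infty$ uniformly in $x$. So there is $n_1$, depending only on $\mu$, such that $\E(A_{i+n_1}-A_i\mid\F_i)\ge1$ on $\{Y_i\in[z,z+1]\}$. Summing over $i<\tau\wedge n$ and using optional stopping, we get
\begin{equation}\label{G1}
G_n(z)\le n_1\E A_{\tau\wedge n+n_1}\le c+n_1\big(\E(z-Z_{\tau\wedge n})^+-(z-Z_0)^+\big)\le c(1+y+O_n).
\end{equation}
If $\tau=i+1$, then $\zeta_{i+1}>Y_i+|Y_\tau|$. Therefore
\begin{equation}\label{G2}
\E(|Y_\tau|;|Y_\tau|>r,\tau\le n)\le\sum_{j\ge0}G_n(j)\,\E(\zeta;\zeta>\max\{j,r\})\le2\omega(r)\sup_jG_n(j).
\end{equation}
Hence $O_n\le r+c\omega(r)(1+y+O_n)$. Choosing $r$ with $c\omega(r)\le1/2$ gives $O_n\le c(1+y)$, and so $G_\infty(z)\le c(1+y)$. The strong Markov property at the first visit to $[z,z+1]$ then gives $G_\infty(z)\le c(1+z)$. This is \eqref{green} for $m=0$. Since also $G_n(z)\le c\sqrt n$ by \eqref{conc}, \eqref{over} follows from \eqref{G2}.

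By optional stopping, $\E(Z_i;\tau>i)=Z_0-\E(Z_\tau;\tau\le i)$, so $\E(Y_i;\tau>i)\le c(1+y)$. Thus
\[
\E(\tau\wedge n)\le\sum_{0\le j\le\sqrt n}G_n(j)+\frac1{\sqrt n}\sum_{i<n}\E(Y_i;\tau>i)\le c(1+y)\sqrt n.
\]
With the trivial bound $\tau\wedge n\le n$, this gives \eqref{tail}. The Markov property at time $m$ and \eqref{tail} now give \eqref{green} in general.

Letting $i\to\infty$ in the stopping identity gives $V=Z_0-\E Z_\tau$. As in \eqref{G2},
\[
\E|Y_\tau|\le c\sum_{j\ge0}(1+\min\{y,j\})\,\E(\zeta;\zeta>j)\le c\,\E[\zeta^2\min\{\zeta,1+y\}],
\]
which proves \eqref{V}. For $y<0$, condition on the first step and use $Y_1\le\zeta$.
\end{proof}

\subsection{A conditioned central limit theorem}
The function $q_1$ is odd in each variable and has bounded derivatives of all orders. If a function $v$ of one variable has these properties, then $v(a)/a=\int_0^1v'(ta)dt$ and each of its derivatives are $O(1/(1+|a|))$. Apply this in each variable, rescale, and use $V(x,y)\le c(1+y^+)$. For $j=0,1$ and $u\ge0$ we obtain
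\begin{equation}\label{pbound}
V(x,y)(1+u)\,|\partial_u^jp_n(y,u)|\le c\,\br y_n\br u_n\,n^{-(3+j)/2}.
\end{equation}
Likewise, the function $H_t(w)=V(x,y)\,w\,p_t(y,w)$ satisfies, for $n/2\le t\le n$ and $j=0,1,2$,
\begin{equation}\label{Hbound}
|\partial_w^jH_t|\le c\br y_nn^{-1-j/2},\qquad |\partial_tH_t|\le c\br y_nn^{-2}.
\end{equation}

\begin{lemma}\label{L-clt}
For $1\le l<k$, $x\in\bS$, $y\in\R$ and $w\ge0$,
\[
\big|\E[q_l(Y_k,w);\tau>k]-H_{k+l}(w)\big|\le c\,\mathcal R,\qquad \mathcal R=\br y_k\frac{k}{l^2}\,\omega(l^{1/8}).
\]
\end{lemma}

\begin{proof}
First let $y\ge0$; in this case we allow $l=k$. Put $r=l^{1/8}$, and recall that $\omega(r)\ge1/r$. For $0\le j\le k$, the function $\Psi_j(a)=q_{k+l-j}(a,w)$ is odd, and its $i$-th derivative is $O(l^{-(i+1)/2})$. By the heat equation, $\Psi_{j+1}=\Psi_j-\frac{\sigma^2}2\Psi_j''+O(l^{-5/2})$. Set
\[
U_j=\Psi_j(Z_j)+\tfrac12\chi(X_j)\Psi_j''(Z_j).
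\]
By Taylor's formula, $\E(U_{j+1}-U_j\mid\F_j)$ equals
\[
\tfrac12\Psi_j''(Z_j)\,(s-\sigma^2+P\chi-\chi)(X_j)+O\big(l^{-2}+\E[\zeta^2\min\{l^{-3/2},\zeta l^{-2}\}]\big).
\]
The first term vanishes, and the second is $O(l^{-3/2}\omega(\sqrt l))$. Sum over $j<\tau\wedge k$ and use \eqref{tail}. The terms containing $\chi$ are $O(l^{-3/2})$, and replacing $Z_k$ by $Y_k$ costs $O(l^{-1}\PP(\tau>k))$. Thus
\begin{equation}\label{stop}
\E[q_l(Y_k,w);\tau>k]=\Psi_0(Z_0)-\E[\Psi_\tau(Z_\tau);\tau\le k]+O(\mathcal R).
\end{equation}
Let $v(a)=\Psi_0(a)/a$, so that $H_{k+l}(w)=V(x,y)v(y)$ and $|v'|\le ck^{-3/2}$.

Suppose that $y>\sqrt k$. By \eqref{over}, the expectation on the right of \eqref{stop} is $O(l^{-1}(r+\sqrt k\,\omega(r)))=O(\mathcal R)$. By \eqref{V},
\[
\Psi_0(Z_0)=yv(y)+O(1/k)=V(x,y)v(y)+O\big(k^{-1/2}\omega(\sqrt k)\big).
\]
This proves the claim in this case.

Suppose that $0\le y\le\sqrt k$. The bounds on the derivatives of $\Psi_j$ give
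\[
\big|\Psi_\tau(Z_\tau)\one_{\{\tau\le k\}}-v(0)Z_\tau\big|\le\frac cl\,|Z_\tau|\min\Big\{1,\frac\tau l+\frac{|Z_\tau|}{\sqrt l}\Big\}.
\]
Split according to whether $|Y_\tau|>r$. By \eqref{over} with $n\to\infty$ and by \eqref{tail}, the expectation of the right side is at most $cl^{-1}(1+y)(\omega(r)+r^2/\sqrt l)\le c\mathcal R$. Moreover, $\Psi_0(Z_0)=Z_0v(y)+O((1+y)k^{-3/2})$, and by \eqref{V}
\[
|v(0)-v(y)|\,\E|Z_\tau|\le cyk^{-3/2}(1+y)\omega(1+y)\le c(1+y)k^{-1}\omega(\sqrt k).
\]
So the right side of \eqref{stop} equals $(Z_0-\E Z_\tau)v(y)+O(\mathcal R)$, as required.

Finally, let $y<0$. Condition on the first step and apply the above with $k-1$ in place of $k$. On $\{Y_1\ge0\}$ we have $V(X_1,Y_1)\le c\zeta$ and $|wp_{k+l-1}(Y_1,w)-wp_{k+l}(y,w)|\le c\zeta k^{-3/2}$. The claim follows from $V(x,y)=\E[V(X_1,Y_1);Y_1\ge0]$.
\end{proof}

\section{Proof of Theorem \ref{T-upper}}

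\subsection{Survival seen from the endpoint}
Let $Q_n^+F(x,y)=\one_{\{y\ge0\}}Q_nF(x,y)$. The inequalities $y+S_j\ge0$ for $0\le j\le n$ are together equivalent to $W_n\le y+S_n$. The change of variable $u=y+S_n$ therefore gives
\begin{equation}\label{dual}
\int_\R h(y)\,Q_n^+F(x,y)\,dy=\int_0^\infty\E\big[F(X_n^x,u)\,h(u-S_n^x);W_n^x\le u\big]\,du.
\end{equation}
Put $\underline W_n=\min_{x\in\bS}W_n^x$.

\begin{lemma}\label{L-W}
For $n\ge1$, $z\ge0$ and $x\in\bS$,
\[
\PP(\underline W_n\le z)\le c\br z_n/\sqrt n,\qquad \E[(S_n^x)^2;W_n^x\le z]\le c(1+z)\sqrt n.
\]
\end{lemma}

\begin{proof}
The quantity $a_n(z)=\PP_\nu(W_n\le z)$ is nondecreasing in $z$. By stationarity it is nonincreasing in $n$. So \eqref{dual} gives
\[
n\,a_n(z)\le\sum_{j=1}^n\int_z^{z+1}a_j(u)\,du=\int_0^\infty\sum_{j=1}^n\PP_\nu(y+S_j\in[z,z+1],\,\tau>j)\,dy.
\]
Apply the strong Markov property at the first visit to $[z,z+1]$, and then \eqref{green}. The last sum is at most $c(1+z)\PP_\nu(|y-z|\le1+\max_{j\le n}|S_j|)$. Integrating in $y$ and using \eqref{doob}, we find $a_n(z)\le c(1+z)/\sqrt n$.

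Let $n'=\lfloor n/2\rfloor$. If $T\le n'$, then by \eqref{lip} the oscillation of $x\mapsto S_n^x-S_j^x$ is at most $c_0$ for $n'\le j\le n$. Hence $\PP(\underline W_n\le z)\le\PP(T>n')+a_{n-n'}(z+c_0)$. This gives the first bound, which is trivial for $z>\sqrt n$.

For the second bound, let $k_0=0$ and $k_i=\min\{2^{i-1},n\}$ for $i\ge1$. Write $S_n=\sum_iB_i$, where $B_i=S_{n-k_i}-S_{n-k_{i+1}}$ and the sum runs over $i$ with $k_i<n$. The variable $B_i$ is $\F_{n-k_i}$-measurable and $\E B_i^2\le c2^i$. The first bound, applied to the last $k_i$ steps, gives $\PP(W_n\le z\mid\F_{n-k_i})\le c(1+z)2^{-i/2}$. By Minkowski's inequality,
\[
\big\|S_n\one_{\{W_n\le z\}}\big\|_2\le c(1+z)^{1/2}\sum_i2^{i/4}\le c(1+z)^{1/2}n^{1/4}.\qedhere
\]
\end{proof}

\subsection{The upper bound}
It suffices to treat $\Delta=1$ and $n\ge4$. Let $k=\lfloor n/2\rfloor$. On the event $\{Y_n\in[z,z+1],\tau>n\}$, the variable $\underline W_{n-k}$ computed from $g_{k+1},\ldots,g_n$ is at most $z+1$. Given these matrices, $Y_n=Y_k+b(X_k)$ with $b(x')=\log|g_n\cdots g_{k+1}x'|$, and $[b]\le1$. So \eqref{conc} and Lemma \ref{L-W} give, for all $n\ge2$,
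\begin{equation}\label{sup}
\sup_{x,y}\PP(y+S_n^x\in[z,z+1],\,\tau_{x,y}>n)\le c\br z_n/n.
\end{equation}
Theorem \ref{T-upper} follows from the Markov property at time $k$, using \eqref{tail} before that time and \eqref{sup} after it. \qed

As a consequence, for all $y\in\R$ and $n\ge1$,
\begin{equation}\label{taun}
\PP(\tau=n+1)\le c\br y_nn^{-3/2}\sum_{j\ge0}(1+j)\PP(\zeta>j)\le c\br y_nn^{-3/2}.
\end{equation}

\section{Proof of Proposition \ref{P-exist}}

\subsection{Construction of the target measure}
Call $F(x,u)=\varphi(x)v(u)$ a \emph{test function at height $z\ge0$} if $\|\varphi\|_\B\le1$ and $v$ is Borel with $|v|\le\one_{[z,z+1]}$.

\begin{lemma}\label{L-target}
For every test function $F$ at height $z$ and every $m\ge0$,
\[
\sum_{j\ge m}|\Lambda_{j+1}(F)-\Lambda_j(F)|\le c\,e_m,\qquad e_m=(1+z)\,\omega\big(\max\{1+z,\sqrt m\}\big).
\]
\end{lemma}

\begin{proof}
Let $r=\max\{1+z,\sqrt m\}$, $f_j=Q_j^+F$ and $\bar f_j(x)=\int f_j(x,w)dw$. Note that $\theta^{m/2}\le c(1+z)/r\le ce_m$. The Markov property, the change of variable $w=y+S_1$ and the invariance of $\nu$ give
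\[
\Lambda_{j+1}(F)=\E_\nu\int_0^\infty(w-S_1)^+f_j(X_1,w)\,dw,\qquad \Lambda_j(F)=\E_\nu\int_0^\infty w\,f_j(X_1,w)\,dw.
\]
Since $(w-S_1)^+=w-S_1+(S_1-w)^+$, we get
\begin{equation}\label{incr}
\Lambda_{j+1}(F)-\Lambda_j(F)=\E_\nu\int_0^\infty(S_1-w)^+f_j(X_1,w)\,dw-\E_\nu[S_1\bar f_j(X_1)].
\end{equation}
By \eqref{green}, the absolute values of the first term sum over $j\ge m$ to at most
\[
c(1+z)\,\E\Big[\zeta\int_0^\zeta\min\{1,(1+w)/r\}\,dw\Big]\le ce_m.
\]
As $\E_\nu S_1=0$, we may subtract a constant from $\bar f_j$ in the second term of \eqref{incr}. It therefore remains to prove that, uniformly in $x,x'$,
\begin{equation}\label{osc}
\sum_{j\ge m}|\bar f_j(x)-\bar f_j(x')|\le ce_m.
\end{equation}

By \eqref{dual}, $\bar f_j(x)=\E[\varphi(X_j^x)\int_{W_j^x}^\infty v]$. So \eqref{contr} gives
\[
|\bar f_j(x)-\bar f_j(x')|\le c\theta^j+\E B_j(x,x')+\E B_j(x',x),
\]
where $B_j(x,x')$ is the length of $[z,z+1]\cap[W_j^x,W_j^{x'})$. Let $i$ be a time at which $S^{x'}$ attains its minimum on $\{0,\ldots,j\}$. Let $D_i$ be the variable $D$ computed from $g_{i+1},g_{i+2},\ldots$ By \eqref{lip} and \eqref{D},
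\[
W_j^x\ge S_j^x-S_i^x\ge S_j^{x'}-S_i^{x'}-\min\{\delta_i,D_i\}=W_j^{x'}-\min\{\delta_i,D_i\}.
\]
Thus $B_j(x,x')\le\min\{1,\delta_i\}$, and $B_j(x,x')=0$ unless $S_j^{x'}-S_i^{x'}\in[z,z+1+D_i]$. Also $S^{x'}$ stays at or above $S_i^{x'}$ between times $i$ and $j$. Summing over $i$, and using the Markov property at time $i$ and \eqref{contr}, we obtain
\begin{equation}\label{sumB}
\sum_{j\ge m}\E B_j(x,x')\le c\sum_{i\ge0}\theta^iN_{(m-i)^+},
\end{equation}
where
\[
N_m=\sup_{x\in\bS}\sum_{j\ge m}\PP\big(S_j^x\in[z,z+1+D],\,\tau_{x,0}>j\big).
\]

To bound $N_m$, condition on $\F_T$. The walk then restarts from a height at most $D$, and $[z,z+1+D]$ is covered by at most $3D$ unit intervals. By \eqref{green}, each of them contributes at most $cD\min\{1,(z+D)/\sqrt m\}$ to the terms with $j\ge\max\{m,T\}$. Indeed, either $m-T\ge m/2$, or $D\ge2T>m$ and the minimum equals $1$. The terms with $m\le j<T$ number at most $D$, and they occur only if $D>m$. Hence
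\[
N_m\le c\,\E\big[D^2\min\{1,(z+D)/\sqrt m\}\big]\le c(1+z)\,\E\big[D^2\min\{1,D/r\}\big]=ce_m,
\]
where the first minimum is read as $1$ for $m=0$. In particular $N_0\le c$. So the right side of \eqref{sumB} is at most $ce_{\lceil m/2\rceil}+c\theta^{m/2}\le ce_m$. This proves \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-exist}]
The assertions on $V$ are in Lemma \ref{L-exit}. By \eqref{dual},
\begin{equation}\label{Lam}
\Lambda_n(F)=\int_0^\infty\E_\nu[F(X_n,u)(u-S_n);W_n\le u]\,du,\qquad \Lambda_0(dx,du)=u\,\nu(dx)\,du.
\end{equation}
The marginal of $\Lambda_n$ thus has the nondecreasing density $\E_\nu(u-S_n;W_n\le u)$. By monotonicity and Lemma \ref{L-target}, this density is at most $c(1+u)$.

Linear combinations of continuous test functions approximate any compactly supported continuous function uniformly, with supports in a fixed compact set. So Lemma \ref{L-target} gives vague convergence to a measure $\Lambda$. By Helly's theorem, its marginal has a nondecreasing density $\check V(u)\le c(1+u)$. Since the densities are locally uniformly bounded, approximating $v$ in $L^1$ shows that $\Lambda_n(F)\to\Lambda(F)$ for every test function. Therefore
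\begin{equation}\label{rate}
|\Lambda_m(F)-\Lambda(F)|\le c(1+z)\,\omega\big(\max\{1+z,\sqrt m\}\big).
\end{equation}
Taking $m=0$ and using the monotonicity of $\check V$, we get
\begin{equation}\label{checkV}
|\check V(u)-u|\le c(1+u)\,\omega(1+u).
\end{equation}
In particular, $\check V(u)/u\to1$.
\end{proof}

\subsection{Slowly varying weights}

\begin{lemma}\label{L-end}
Let $1\le m\le n$, and let $H\in C^2(\R_+)$ satisfy $H(0)=0$, $|H|\le\sqrt n$, $|H'|\le1$ and $|H''|\le1/\sqrt n$. For every test function $F$ at height $z$,
\[
\Big|(Q_m^+F,H)-\int F(x,u)\frac{H(u)}u\,\Lambda(dx,du)\Big|\le c\br z_n\Big(\Big(\frac mn\Big)^{1/4}+\omega(\sqrt m)\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $z\le(mn)^{1/4}$, so that $\br z_n=1+z$. We have $|H(w)-H'(0)w|\le w^2/\sqrt n$. By \eqref{dual} and Lemma \ref{L-W},
\[
|(Q_m^+F,H)-H'(0)\Lambda_m(F)|\le\frac1{\sqrt n}\int_z^{z+1}\E_\nu[(u-S_m)^2;W_m\le u]\,du\le c(1+z)\frac{1+z+\sqrt m}{\sqrt n}.
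\]
By \eqref{rate}, replacing $\Lambda_m(F)$ by $\Lambda(F)$ costs at most $c(1+z)\omega(\sqrt m)$. Replacing $H'(0)$ by $H(u)/u$ costs at most $c(1+z)^2/\sqrt n$. The claim follows in this case.

Suppose that $z>(mn)^{1/4}\ge\sqrt m$. For $u\ge0$,
\[
\big|H(u-S_m)\one_{\{W_m\le u\}}-H(u)\big|\le|S_m|+u\one_{\{W_m>u\}}\le|S_m|+W_m.
\]
By \eqref{dual}, \eqref{doob} and the invariance of $\nu$,
\[
(Q_m^+F,H)=\int F(x,u)\frac{H(u)}u\,\Lambda_0(dx,du)+O(\sqrt m),
\]
and $\sqrt m\le(m/n)^{1/4}\br z_n$. Now $|H(u)/u|\le\min\{1,\sqrt n/z\}$ on $[z,z+1]$. So, by \eqref{rate}, replacing $\Lambda_0$ by $\Lambda$ costs at most $c\min\{1,\sqrt n/z\}(1+z)\omega(1+z)\le c\br z_n\omega(\sqrt m)$.
\end{proof}

\section{Proof of Theorems \ref{T-main} and \ref{T-target}}

\subsection{A non-asymptotic conditioned local limit theorem}
For given $x$ and $y$, put
\[
\mathcal M_n(F)=V(x,y)\int F(x',u)\,p_n(y,u)\,\Lambda(dx',du),\qquad \eta_n=\omega(n^{1/16})^{1/5}.
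\]

\begin{proposition}\label{P-eff}
Let $L\ge1$. Let $\ee=1/t_0$, or let $\ee>0$ be arbitrary if \ref{A4} holds. Let $I$ be an interval with endpoints $0\le z<b\le z+L$, and let $\|\varphi\|_\B\le1$. Put $F(x',u)=\varphi(x')\one_I(u)$ and $F^\sharp(x',u)=\one_{[b+1,b+2]}(u)$. For all $x\in\bS$, $y\in\R$ and all $n$ larger than a constant depending only on $\mu$,
\[
|Q_nF(x,y)-\mathcal M_n(F)|\le c\,\ee\,\mathcal M_n(F^\sharp)+c_{\ee,L}\,\eta_n^{1/4}\,\mathcal E,\qquad \mathcal E=\frac{\br y_n\br z_n}{n^{3/2}}.
\]
\end{proposition}

\begin{proof}
Write $\eta=\eta_n$, so that $\eta\to0$ and $\eta^5\ge n^{-1/16}$. Set
\[
l=\lfloor\eta^2n\rfloor,\qquad m=\lfloor\eta n\rfloor,\qquad k=n-l-m.
\]
For large $n$ we have $\sqrt n\le l\le m<n/2\le k$. Hence $\omega(l^{1/8})$, $\omega(\sqrt l)$, $\omega(\sqrt m)$ and $n^{-1/2}$ are all at most $\eta^5$. Put
\[
f=Q_m^+F,\qquad f^\sharp=Q_m^+F^\sharp,\qquad h(w)=\E[\phi_l(w-Y_k);\tau>k].
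\]

\emph{Step 1: removing the constraint in the middle block.} By the Markov property, $Q_nF=Q_{k+l}f$. So \eqref{taun} and \eqref{sup} give
\begin{equation}\label{st1}
|Q_nF(x,y)-Q_kR_lf(x,y)|\le\PP(k<\tau\le k+l)\,\|f\|_\infty\le c_L\frac{l\br y_n}{n^{3/2}}\frac{\br z_n}m\le c_L\,\eta\,\mathcal E.
\end{equation}

\emph{Step 2: smoothing.} For $x'\in\bS$, define
\begin{gather*}
b_1(x')=\min\{\max\{W_m^{x'},z\},b\}-S_m^{x'},\qquad b_2(x')=b-S_m^{x'},\\
\Xi(x')=\min\{1,(b+1-W_m^{x'})^+\}.
\end{gather*}
For every realization of the matrices, these functions are continuous and $2$-Lipschitz for $d_H$. Also $0\le b_2-b_1\le L$.

Let $\Theta$ be a large constant multiple of $\kappa*(1+|\cdot|)^{-3}$, so that $\Theta(t)\ge\int_{|t'|\ge|t|}\kappa(t')dt'$ for all $t$. Then $\supp\hat\Theta\subset[-1,1]$ and $\int(1+|t|)\Theta(t)dt<\infty$. Set
\[
f^0(x',w)=\E\Big[\varphi(X_m^{x'})\int_{b_1(x')}^{b_2(x')}\kappa\Big(\frac{w-t}\ee\Big)\frac{dt}\ee\Big],\qquad
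f^1(x',w)=\E\Big[\Xi(x')\sum_{i=1}^2\Theta\Big(\frac{w-b_i(x')}\ee\Big)\Big].
\]
We have $f(x',w)=\E[\varphi(X_m^{x'});w+S_m^{x'}\in I\cap[W_m^{x'},\infty)]$. If $W_m^{x'}>b$, the condition on $w$ is never satisfied, and $b_1=b_2$. Otherwise it defines a (possibly empty) interval with endpoints $b_1,b_2$, and $\Xi=1$. The choice of $\Theta$ thus gives $|f-f^0|\le f^1$.

The Fourier transforms are
\[
\hat f^0_t=\hat\kappa(\ee t)\,\E\Big[\varphi(X_m^{\,\cdot})\int_{b_1}^{b_2}e^{-itt'}dt'\Big],\qquad
\hat f^1_t=\ee\,\hat\Theta(\ee t)\,\E\big[\Xi\,(e^{-itb_1}+e^{-itb_2})\big].
\]
For $|t|\le1/\ee$, the functions under the expectations have norm at most $c_{\ee,L}$ in $\B$. They vanish identically if $\underline W_m>b+1$. By Lemma \ref{L-W}, $f^0$ and $f^1$ are therefore $(1/\ee)$-admissible, with $\|f^i\|_*\le c_{\ee,L}\br z_n/\sqrt m$. Lemma \ref{L-llt} and \eqref{tail} give, for $i=0,1$,
\[
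|Q_kR_lf^i(x,y)-(f^i,h)|\le c_{\ee,L}\frac{\br y_n}{\sqrt n}\,\frac{\eta^5}{\sqrt l}\,\frac{\br z_n}{\sqrt m}\le c_{\ee,L}\,\eta\,\mathcal E.
\]
By positivity, $|Q_kR_lf(x,y)-(f,h)|\le2(f^1,h)+c_{\ee,L}\,\eta\,\mathcal E$.

The function $h$ is nonnegative, and $\|h'\|_\infty\le c\br y_n/(l\sqrt n)$. For $u\in[b+1,b+2]$ we have $|b_i-(u-S_m)|\le L+2$ and $\Xi\le\one_{\{W_m\le u\}}$. Hence
\[
(f^1,h)\le c\,\ee\,\E_\nu[h(u-S_m);W_m\le u]+c_{\ee,L}\|h'\|_\infty\,\PP_\nu(W_m\le b+1).
\]
By Lemma \ref{L-W}, the last term is at most $c_{\ee,L}\eta^{-5/2}n^{-1/2}\mathcal E\le c_{\ee,L}\,\eta\,\mathcal E$. Integrating over $u$ and using \eqref{dual}, we conclude that
\begin{equation}\label{st2}
|Q_kR_lf(x,y)-(f,h)|\le c\,\ee\,(f^\sharp,h)+c_{\ee,L}\,\eta\,\mathcal E.
\end{equation}

\emph{Step 3: the first block.} Let $w\ge0$. Then $\phi_l(w-Y_k)=q_l(Y_k,w)+\phi_l(w+Y_k)$. By Theorem \ref{T-upper},
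\[
\E[\phi_l(w+Y_k);\tau>k]\le c\frac{\br y_n}{n^{3/2}}\sum_{j\ge0}(1+j)\phi_l(j)\le c\,\eta\,\frac{\br y_n}n.
\]
The error in Lemma \ref{L-clt} is at most $c\eta^{-4}\eta^5\br y_n/n$. By \eqref{Hbound}, $|H_{k+l}-H_n|\le c\eta\br y_n/n$. Altogether, $|h-H_n|\le c\eta\br y_n/n$ on $\R_+$.

The function $f$ vanishes for $w<0$, and $(|f|,1)\le c_L\br z_n/\sqrt m$ by \eqref{dual} and Lemma \ref{L-W}. Therefore
\begin{equation}\label{st3}
|(f,h)-(f,H_n)|\le c_L\,\eta^{1/2}\mathcal E.
\end{equation}

\emph{Step 4: the last block.} By \eqref{Hbound}, Lemma \ref{L-end} applies to $n^{3/2}H_n/(c\br y_n)$. The function $F$ is a sum of at most $L+1$ test functions, and $H_n(u)/u=V(x,y)p_n(y,u)$. Hence
\begin{equation}\label{st4}
|(f,H_n)-\mathcal M_n(F)|\le c_L\,\eta^{1/4}\mathcal E.
\end{equation}
The bounds \eqref{st3} and \eqref{st4} hold equally for $f^\sharp$ and $F^\sharp$. Combining them with \eqref{st1} and \eqref{st2} proves the proposition.
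\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T-target}]
Take $L=1$. Let $\ee=\ee'_n$ tend to $0$ so slowly that $c_{\ee'_n,1}\le\eta_n^{-1/8}$ for large $n$. Partition $[z,z+\Delta]$ into $\lceil\Delta\rceil$ intervals $I$ of equal length, which lies between $\min\{\Delta_0,1/2\}$ and $1$. For each of them, the bound $\check V(u)\le c(1+u)$ and \eqref{pbound} with $j=1$ give
\[
\mathcal M_n(F^\sharp)\le c_{\Delta_0}V(x,y)\int_I(1+u)p_n(y,u)\,du+cn^{-2}\br y_n\br{z+\Delta}_n.
\]
Summing the bounds of Proposition \ref{P-eff} proves the theorem, with $\ee_n=c_{\Delta_0}\ee'_n$ and $r_n=c_{\Delta_0}\eta_n^{1/8}$. Under a moment of order $2+\delta$, we have $r_n=O(n^{-\beta})$ with $\beta=\min\{\delta,1\}/640$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Under \ref{A4}, apply Theorem \ref{T-target} with $\varphi=1$ and use \eqref{pbound}.

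If only $\sigma>0$ is assumed, take $\ee=1/t_0$ and fix $L\ge1$. For $\Delta\ge L$, partition $[z,z+\Delta]$ into at most $2\Delta/L$ intervals of length at most $L$. By Proposition \ref{P-eff} and \eqref{pbound}, the total error is at most
\[
\big(c/L+c_L\eta_n^{1/4}\big)\,\Delta\,\br y_n\br{z+\Delta}_n\,n^{-3/2}.
\]
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{GX}]
Distinguish $1+u\le\sqrt n$ from $1+u>\sqrt n$. Then \eqref{checkV} and \eqref{pbound} give
\[
V(x,y)\big(1+|\check V(u)-u|\big)p_n(y,u)\le c\br y_n\,\omega(\sqrt n)/n.
\]
So, up to an error $\Delta\br y_nO(n^{-1-\beta})$, both $\check V(u)$ and $1+u$ can be replaced by $u$ in Theorem \ref{T-target} with $\varphi=1$. It remains to use $\br{z+\Delta}_n\le2\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-exit}]
Fix $x$ and $y$. By Markov's inequality, $\PP(Y_n>R\sqrt n,\tau>n)\le c_y/(R\sqrt n)$. By \eqref{main} with $z=0$ and $\Delta=R\sqrt n$, and since $\check V(u)\sim u$,
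\[
\sqrt n\,\PP(Y_n\le R\sqrt n,\tau>n)\longrightarrow\frac{2V(x,y)}{\sigma\sqrt{2\pi}}\int_0^{R/\sigma}te^{-t^2/2}\,dt.
\]
Letting $R\to\infty$ gives the first limit.

For the second, write $\PP(\tau=n+1)=Q_nJ(x,y)$, where $J(x',u)=\PP(u+S_1^{x'}<0)\le\PP(\zeta>u)$. By Theorem \ref{T-target}, the measures $n^{3/2}\PP((X_n,Y_n)\in\cdot\,,\tau>n)$ converge vaguely to a multiple of $\Lambda$.

By \eqref{Lam}, shifting a compact subset of $\bS\times\R_+$ upwards does not decrease its $\Lambda_n$-measure, and the same then holds for $\Lambda$. The graph of a continuous function on $\bS$ has infinitely many disjoint upward shifts inside one compact set, so it is $\Lambda$-null. By Fubini's theorem, $\PP(u+S_1^{x'}=0)=0$ for $\Lambda$-almost every $(x',u)$, and $J$ is continuous at every such point.

By Theorem \ref{T-upper}, the contribution of $u\ge R$ to $n^{3/2}Q_nJ(x,y)$ is at most $c_y\sum_{j\ge R-1}(1+j)\PP(\zeta>j)$, which tends to $0$ as $R\to\infty$. Thus $n^{3/2}\PP(\tau=n)$ has a finite limit $a$. Summation gives $\sqrt n\,\PP(\tau>n)\to2a$, and the first limit identifies $a$.
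\end{proof}

\end{document}
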